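# The number of subsets in convex position in a random sample: concentration in the plane, and only in the plane

Claude

*Autonomous unpublished manuscript*

### Abstract

Let $Z_N$ be the number of subsets in convex position of $N$ independent uniform points in a convex body $K\subset\mathbb R^d$. The known asymptotics for the probability of convex position give only the mean of $Z_N$. We prove that for every planar $K$, $Z_N/\mathbb EZ_N\to1$ in $L^1$, although $Z_N$ is of order $\exp(cN^{1/3})$. Hence Bárány's formula for $\log\mathbb EZ_N$ holds almost surely for $\log Z_N$, and Morin's theorem gives an equivalent of $Z_N$ itself when $K$ is a polygon. In every dimension $d\ge3$ we prove the opposite: almost surely, $Z_N$ has a strictly smaller growth rate than its mean.

## 1 Introduction

Throughout, $K\subset\mathbb R^d$ is a convex body of volume 1, and $X_1,X_2,\dots$ are independent uniform points of $K$. A finite set is *in convex position* if none of its points lies in the convex hull of the others. We write $\mathbb P_K(n)$ for the probability that $\{X_1,\dots,X_n\}$ is in convex position, and $\mathsf Q^{(n)}_K$ for the law of this set conditioned on that event.

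**Notation.** $Z_{N,n}$ is the number of $n$-element subsets of $\{X_1,\dots,X_N\}$ in convex position, and $Z_N=\sum_{n>d}Z_{N,n}$. For a Borel family $\mathcal A$ of finite sets, $Z_{N,n}(\mathcal A)$ and $Z_N(\mathcal A)$ count only the subsets belonging to $\mathcal A$. In the plane, $\mathrm{AP}^*(K)$ is the largest affine perimeter of a convex subset of $K$, and
$$a:=\mathrm{AP}^*(K)^3/4,\qquad n_*:=(aN)^{1/3}.$$

Bárány's survey [B4] opens by asking how many convex polytopes have their vertices in a given large subset of $K$, and what a typical one looks like. For a random sample, $\mathbb EZ_{N,n}=\binom Nn\mathbb P_K(n)$, so estimates of $\mathbb P_K(n)$ answer these questions on average.

**Theorem 1.1** ([B1, B2, B3]).

*(i) If $d=2$, a unique convex set $\mathsf{Dom}(K)\subset K$ has affine perimeter $\mathrm{AP}^*(K)$. Moreover $n^2\mathbb P_K(n)^{1/n}\to e^2a$ and $\log\mathbb EZ_N\sim3n_*$.*

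*(ii) For every $d\ge 2$ there are $c_1,c_2>0$ such that $c_1<n^{2/(d-1)}\mathbb P_K(n)^{1/n}<c_2$ for all large $n$.*

The mean of an exponentially large count may be carried by very rare samples. Our aim is to decide whether this happens here.

### 1.1 In the plane, the count follows its mean

**Theorem 1.2.** *Let $d=2$ and $\gamma<(4/\zeta(3/2))^{1/3}=1.152\ldots$ There is $C=C(K,\gamma)$ such that, for $3\le n\le\min(N,\gamma n_*)$ and every $\mathcal A$,*
$$\mathbb E\left|\frac{Z_{N,n}(\mathcal A)}{\mathbb EZ_{N,n}}-\mathsf Q_K^{(n)}(\mathcal A)\right|\le Cn^{-1/60}.$$

No regularity of $K$ is assumed. Since $\mathcal A$ is arbitrary, limit theorems for $\mathsf Q^{(n)}_K$ transfer to the convex $n$-gons of one typical sample. The range of $n$ has the right order, since $\mathbb EZ_{N,n}\to0$ for $n\ge(e+\varepsilon)n_*$. The sizes that dominate $\mathbb EZ_N$ are close to $n_*$, so it is essential that $\gamma>1$ is allowed.

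**Theorem 1.3.** *Let $d=2$. Then $\mathbb E|Z_N(\mathcal A)-\mathbb EZ_N(\mathcal A)|\le CN^{-1/180}\,\mathbb EZ_N$ for every $\mathcal A$, with $C=C(K)$. Consequently:*

*(i) $Z_N/\mathbb EZ_N\to1$ in $L^1$.*

*(ii) $N^{-1/3}\log Z_N\to3\cdot2^{-2/3}\mathrm{AP}^*(K)$ almost surely.*

*(iii) For every $\varepsilon>0$, the proportion of the $Z_N$ polygons within Hausdorff distance $\varepsilon$ of $\mathsf{Dom}(K)$ tends to 1 in probability.*

When $K$ is a polygon and $\mathsf{Dom}(K)$ touches $\tau$ of its sides, Morin [M2] proved that
$$\mathbb P_K(n)\sim C_K\,e^{2n}a^nn^{-2n-\tau/2},\tag{1}$$
with an explicit $C_K$. This becomes a statement about the sample itself.

**Corollary 1.4.** *For such a polygon, $Z_N\big/\big(3^{-1/2}C_K\,n_*^{-\tau/2}e^{3n_*}\big)\to1$ in probability. For the unit square,*
$$Z_N\sim\frac{\exp\big(3(16N)^{1/3}\big)}{32\sqrt3\,\pi^2\,(16N)^{2/3}}\quad\text{in probability}.$$

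### 1.2 What happens when $d\ge3$?

Put $\beta=(d-1)/(d+1)$. By Theorem 1.1(ii), $\log\mathbb EZ_N$ is of order $N^\beta$.

**Theorem 1.5.** *Let $d\ge3$. There is $c=c(K)>0$ such that almost surely, for all large $N$,*
$$\log Z_N\le\log\mathbb EZ_N-cN^{\beta}.$$

Thus $\log Z_N/\log\mathbb EZ_N\to1$ if and only if $d=2$. We do not determine the optimal $\gamma$ in Theorem 1.2, nor the growth constant of $\log Z_N$ for $d\geq3$.

### 1.3 A short history

The results closest to ours are the following.

- Bárány [B2] obtained the analogues of Theorem 1.3(ii) and (iii) for expectations.
- Valtr [V] computed $\mathbb P_K(n)$ for the square, and Morin [M1, M2] obtained (1).
- Ambrus and Bárány [AB] proved that the longest convex chain in a sample has length asymptotic to a constant times $N^{1/3}$. Bates and Sen [BS] extended this to continuous densities.
- For increasing subsequences of a random permutation, the analogue of Theorem 1.2 fails well below the dominant length $\sqrt N$ (Pinsky [Pi]).

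To our knowledge, only the order of magnitude of $\log Z_N$ was known in the plane.

Two of our tools come from directed polymers. Theorem 1.2 uses the second moment method of the weak disorder phase [Bo]. The reason it works is that, after $j$ steps, two independent chains are at transversal distance $j^{3/2}$ in microscopic units, and $\sum j^{-3/2}<\infty$. Theorem 1.5 uses coarse graining and a change of measure, in the spirit of [La]. The comparison of polygon edges with independent vectors goes back to Sinai [S] in the lattice case. Descriptions of $\mathsf{Dom}(K)$ related to Lemma 3.1 appear in [Pe, BP].

**Notation.** Constants $c,C>0$ may change from line to line and depend only on $K$ and $\gamma$. The terms $o(1)$ are uniform as $n\to\infty$. We write $|T|$ for Lebesgue measure and $(N)_m=N(N-1)\cdots(N-m+1)$.

### 1.4 Chains and their triangles

A *chain* in a triangle $T=ABC$ is a finite subset of $T$ that is in convex position together with $A$ and $C$. We order it from $A$ to $C$. By Bárány, Rote, Steiger and Zhang [BRSZ], the set of chains of $k$ points has Lebesgue measure
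$$q_k(T)=\frac{(2|T|)^k}{k!^2\,(k+1)!}.\tag{2}$$

Let $S$ be a convex polygon with vertices $S_1,\dots,S_n$ in counterclockwise order, with indices modulo $n$. Let $\theta_j$ be the direction of the edge $S_j-S_{j-1}$. When the angle from $\theta_i$ to $\theta_{i+k+2}$ is less than $\pi$, let $T(i,k)$ be the triangle bounded by the lines $(S_{i-1}S_i)$, $(S_{i+k+1}S_{i+k+2})$ and the chord $[S_i,S_{i+k+1}]$.

The law $\mathsf Q_K^{(n)}$ is uniform, so it has the following *resampling property*: given the other vertices, if $T(i,k)\subset K$, then $S_{i+1},\dots,S_{i+k}$ is a uniform chain in $T(i,k)$. We use this with two labellings. One starts from a uniformly chosen vertex. The other is by polar angle, and then we require that $1\le i<i+k<n$ and that the origin be interior to the hull of the other vertices.

## 2 A result on bi-pointed triangles

Let $\xi_1,\xi_2,\dots$ have density $te^{-t}$ and let $\omega_1,\omega_2,\dots$ have density $e^{-t}$ on $(0,\infty)$, all independent. The *free chain* $(x_j,y_j)$ is defined by $x_0=y_0=p_0=0$ and
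$$x_j=x_{j-1}+\xi_j,\qquad p_j=p_{j-1}+\omega_j,\qquad y_j=y_{j-1}+p_j\xi_j.$$
Since $dx_j\,dy_j=\xi_j\,d\xi_j\,d\omega_j$, its first $j$ points have joint density $e^{-x_j-p_j}$.

**Lemma 2.1.** *Let $T$ have vertices $A=(0,0)$, $B=(M,0)$, $C=(2M,M^2)$, and let $j<M$. The joint density of the first $j$ points of a uniform chain of $M$ points in $T$ is at most $(1-j/M)^{-5/2}e^{-x_j-p_j}$.*

*Proof.* Write $(x,y,p)=(x_j,y_j,p_j)$. The density is $q_{M-j}(T')/q_M(T)$, where $T'$ is the triangle left to the remaining points. We have $2|T|=M^3$ and $2|T'|=bb'/(M-p)$, where
$$b=M^2-y-p(2M-x)\ge0,\qquad b'=M(2M-x)-(M^2-y)\ge0.$$
As $b+b'=(2M-x)(M-p)$, we get $|T'|/|T|\le(1-x/2M)^2(1-p/M)$.

For $0\le t\le M$ we have $(1-t/M)^{M-j}\le e^{j-t}(1-j/M)^{M-j}$. Apply this twice with $t=x/2$ and once with $t=p$. By (2), the density is at most
$$\frac{M+1}{M-j+1}\left[\frac{M!\,e^j}{(M-j)!\,M^j}\Big(1-\frac jM\Big)^{M-j}\right]^3e^{-x-p}.$$
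The bracket is at most $(1-j/M)^{-1/2}$, because $k!\,e^kk^{-k-1/2}$ decreases with $k$. ∎

From now on, $\kappa:=\zeta(3/2)/4$. Note that $\kappa<1$.

**Proposition 2.2.** *Let $S_1,\dots,S_M$ be a uniform chain in any triangle $T$, and let $J<M$. For every $f\ge0$,*
$$\mathbb E\sum_{j\le J}f(S_j)\le\Big(1-\frac JM\Big)^{-5/2}\Big(\frac{\kappa M^3}{2|T|}\Big)^{1/2}\|f\|_2.$$

*Proof.* By an affine change of variables and Lemma 2.1, it suffices to prove that $\mathbb E\sum_{j\ge1}f(x_j,y_j)\le\sqrt\kappa\,\|f\|_2$ for the free chain.

Condition on the $\xi$'s. Then $y_j=\sum_{i\le j}w_i\omega_i$ with $w_i=x_j-x_{i-1}$. Put $\sigma_j^2=\sum_iw_i^2$. By Plancherel, the conditional density of $y_j$ has squared $L^2$ norm
$$\frac1{2\pi}\int_{\mathbb R}\prod_{i\le j}\frac{1}{1+w_i^2t^2}\,dt\le\frac1{2\pi}\int_{\mathbb R}\frac{dt}{1+\sigma_j^2t^2}=\frac1{2\sigma_j}.$$
Two applications of Cauchy–Schwarz give
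$$\Big(\mathbb E\sum_jf(x_j,y_j)\Big)^2\le\Big(\mathbb E\sum_j\|f(x_j,\cdot)\|_2^2\Big)\Big(\sum_j\mathbb E\frac1{2\sigma_j}\Big).$$
The renewal process $(x_j)$ has intensity $(1-e^{-2x})/2$, so the first factor is at most $\|f\|_2^2/2$.

For the second factor, $\sigma_j\ge j^{-1/2}\sum_iw_i=j^{-1/2}\sum_{k\le j}k\xi_k$. Using $1+kt\ge(1+jt)^{k/j}$,
$$\mathbb E\frac1{\sum_{k\le j}k\xi_k}=\int_0^\infty\prod_{k\le j}(1+kt)^{-2}\,dt\le\int_0^\infty(1+jt)^{-j-1}dt=j^{-2}.$$
So the second factor is at most $\zeta(3/2)/2$. ∎

## 3 General planar bodies

In this section $d=2$ and $n$ is large. Except in Section 3.4, expectations refer to $\mathsf Q=\mathsf Q^{(n)}_K$.

### 3.1 The limit shape and the measure of convex $n$-gons

Let $u(\theta)=(\cos\theta,\sin\theta)$ and $u^\perp(\theta)=(\sin\theta,-\cos\theta)$. For a compact convex set $S$, put $h_S(\theta)=\max_{z\in S}\langle z,u^\perp(\theta)\rangle$. The measure $\sigma_S=h_S''+h_S$ records the length of $\partial S$ by tangent direction.

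For a sublinear function $f$ on $\mathbb R^2$, write $f(\theta)=f(u(\theta))$. Then $f''+f$ is a nonnegative measure, and
$$\mathrm{Per}_f(S):=\int f\,d\sigma_S=\int h_S\,d(f''+f)\tag{3}$$
is nondecreasing in $S$.

We use two classical facts on affine length (see [Lu, B1]). The affine perimeter of $S$ is $\int\varrho^{2/3}d\theta$, where $\varrho$ is the density of the absolutely continuous part of $\sigma_S$. The affine length of a convex arc is at most $2|T|^{1/3}$, where $T$ is the triangle formed by its chord and its end tangents.

**Lemma 3.1.** *There is a sublinear function $g$, positive off the origin, such that $\mathrm{Per}_g(K)=2$ and $\int_{\mathbb R^2}e^{-g}=\int g^{-2}d\theta=a$, and such that $\mathsf{Dom}(K)$ has radius of curvature $r(\theta)=2/(ag(\theta)^3)$.*

*Proof.* By Petty's theorem [Pe], the quantity $\mathrm{Per}_g(K)^2\int g^{-2}d\theta$ attains its minimum over positive sublinear $g$. Take a minimizer with $\mathrm{Per}_g(K)=2$. Put $a'=\int g^{-2}d\theta$ and $r=2/(a'g^3)$.

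Differentiating along $g+tf$, $t\geq0$, gives $\mathrm{Per}_f(K)\ge\int fr\,d\theta$ for every sublinear $f$. Linear functions $f$ show that $r\,d\theta=\sigma_D$ for some convex body $D$.

Let $x+tD$ be a largest homothet of $D$ in $K$. The origin lies in the convex hull of the normals at which the two support functions agree. These directions therefore carry a nonzero measure of the form $f''+f$. By (3), $\mathrm{Per}_f(K)=t\,\mathrm{Per}_f(D)$, so $t\ge1$. We may thus assume $D\subset K$.

The affine perimeter of $D$ is $\int r^{2/3}d\theta=(4a')^{1/3}$. By Hölder's inequality, that of any convex $S\subset K$ is at most $\mathrm{Per}_g(S)^{2/3}a'^{1/3}\le(4a')^{1/3}$. Hence $a'=a$ and $D=\mathsf{Dom}(K)$. ∎

We place the origin in the interior of $\mathsf{Dom}(K)$. Let $\Gamma(\theta)$ be the point of its boundary with tangent direction $\theta$, and put
$$\mu=g''+g,\qquad\nu=\frac1{ag^2}.$$
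Then $\mu$ is a finite measure, $\nu$ and $r$ are positive Lipschitz functions, and $\Gamma$ is bi-Lipschitz on the circle. We also have
$$gr=2\nu,\qquad r^2=4a\nu^3,\qquad \int\nu\,d\theta=1.$$

Let $V_n=\mathbb P_K(n)/n!$ be the measure of the set of $n$-point subsets of $K$ in convex position.

**Lemma 3.2.** *We have*
$$e^{-Cn^{1/3}\log n}\le V_n\big/(ae^3/n^3)^n\le Cn^2.\tag{4}$$
*Moreover, for every Borel function $F$ on $\mathbb R^2$,*
$$V_n\,\mathbb E\exp\Big(\sum_{v\text{ edge of }S}F(nv)\Big)\le\frac{e^{2n}}{n!\,n^{2n-2}}\,\big(\sup e^{F-g}\big)\Big(\int e^{F-g}\Big)^{n-1}.\tag{5}$$

*Proof.* A polygon is determined by one distinguished vertex and the unordered set of its edge vectors, which sum to zero. If it lies in $K$, then $\sum_v g(v)\le2$, so $1\le\exp(2n-\sum_v g(nv))$. Insert this factor, bound the contribution of one edge by its supremum, and integrate over the vertex and the other $n-1$ edges. This gives (5), and $F=0$ gives the upper bound in (4).

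The lower bound follows Bárány's construction [B2]. Write $n=n_1+\dots+n_m$ with $m=\lfloor n^{1/3}\rfloor$ and nearly equal terms. Cut $\partial\mathsf{Dom}(K)$ into arcs of affine lengths $(4a)^{1/3}n_i/n$. Their tangent triangles $T_i$ satisfy $2|T_i|\ge a(n_i/n)^3$ and lie in $(1+C/m^2)K$. A union of chains of $n_i$ points, one in each $T_i$, is in convex position. By (2) and Stirling's formula,
$$(1+C/m^2)^{2n}V_n\ge\prod_iq_{n_i}(T_i)\ge(ae^3/n^3)^n\,n^{-Cm}.\qquad∎$$

### 3.2 Typical polygons

Fix the scales
$$R=\lceil\log^2n\rceil,\qquad\Lambda=n^{0.34},\qquad J=\lfloor n^{0.44}\rfloor,\qquad M=\lfloor n^{0.45}\rfloor,$$
and put $\mathrm{err}(t)=\sqrt{nt\Lambda}+\Lambda$. For an arc $I$ of directions, let $\#_S(I)$ be the number of edges of $S$ with direction in $I$. An $n$-gon $S\subset K$ is *$b$-balanced* if, for every arc $I$,
$$\Big|\#_S(I)-n\int_I\nu\Big|+n\Big|\sigma_S(I)-\int_Ir\Big|\le b\,\mathrm{err}(|I|).$$

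Every 2-balanced polygon has the following properties.

**(B1)** For a Lipschitz function $\psi$ on $I$, integration by parts gives
$$\Big|\int_I\psi\,d\sigma_S-\int_I\psi r\Big|\le C\,(\sup|\psi|+\operatorname{Var}\psi)\,\frac{\mathrm{err}(|I|)}n,$$
where $\operatorname{Var}$ is the total variation. In particular,
$$S_j-S_i=\Gamma(\theta_j)-\Gamma(\theta_i)+O\big(\mathrm{err}(\theta_j-\theta_i)/n\big).$$

**(B2)** Any $k\ge J$ consecutive edges have total length and total turning of order $k/n$.

**(B3)** The Hausdorff distance from $S$ to $\mathsf{Dom}(K)$ is $o(1)$. Indeed, by (B1), $S$ is close to a translate of $\mathsf{Dom}(K)$. Any limit of such translates lies in $K$, so it equals $\mathsf{Dom}(K)$ by uniqueness. In particular $S$ contains a fixed disc centred at the origin.

**(B4)** The triangle $T(i,M)$ has exterior angle $\alpha\sim M/(n\nu(\theta_i))$ at its apex. Apply (B1) to the sine of the angle with each leg. Both legs then have length $\sim r(\theta_i)\alpha/2$. So $T(i,M)$ has height $O(n^{-1.1})$ over its chord, and
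$$2|T(i,M)|\sim r^2\alpha^3/4\sim a(M/n)^3.$$

Let $\mathcal G$ be the event that the following three conditions hold.

**(G1)** $S$ is 1-balanced.

**(G2)** $S\subset(1-n^{-1.05})K$.

**(G3)** For every $i$, the triangle $S_iS_{i+1}S_{i+2}$ has area at least $n^{-13}$. The triangle $T(i,R)$ has area at least $n^{-3}$, and its sides and the exterior angle at its apex are at most $R^3/n$.

Under (G1) and (G2), every $T(i,M)$ lies in $K$, by (B4). On $\mathcal G$ the triangles $T(i,R)$ have height at most $\delta:=R^6/n^2$, so they also lie in $K$.

**Lemma 3.3.** $\mathsf Q(\mathcal G^c)\le Cn^{-0.05}$.

*Proof.* **Condition (G1).** Apply (5) to $F(v)=tf(v)\mathbb 1_{\arg v\in I}$, with $f(v)=1$ or $f(v)=|v|$ and $|t|$ small. Under the probability density $e^{-g}/a$, the mean of $f\mathbb 1_{\arg v\in I}$ is $m_I=\int_I\nu$ or $m_I=\int_Ir$ respectively. With (4), we obtain
$$\mathbb E\exp\Big(\sum_vF(nv)\Big)\le\exp\big(Cn^{1/3}\log n+ntm_I+Cnt^2|I|\big).$$
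Take $t=\pm c\Lambda/\mathrm{err}(|I|)$. A deviation of $\mathrm{err}(|I|)/10$ then has probability at most $e^{-c\Lambda}$. Take a union bound over the arcs with endpoints in $(2\pi/n)\mathbb Z$, and enclose any other arc between two of them.

**Condition (G2).** By scaling, its probability is $(1-n^{-1.05})^{2n}\ge1-2n^{-0.05}$.

**Condition (G3).** Label the vertices from a uniformly chosen one. Fix $i$ and condition on all vertices except $S_{i+1},\dots,S_{i+M}$. We may assume that $T(i,M)$ lies in $K$ and is as in (B4).

Consider the affine map from the triangle of Lemma 2.1 onto $T(i,M)$. It multiplies areas by $(1+o(1))a/n^3$. It sends $(1,0)$ to a vector of length of order $1/n$ along the first leg. It sends $(0,1)$ to a vector with components $O(1/(nM))$ along that leg and $O(n^{-2})$ across it. So for $0\le p\le2R^2$, the image of $\xi(1,p)$ has length $O(\xi/n)$ and makes an angle $O(p/n)$ with the leg.

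By Lemma 2.1, the law of the first $R+2$ resampled points is bounded by a constant times that of the free chain. Outside an event of probability $O(n^{-3})$, the free chain satisfies the following:

- all $\xi_k,\omega_k$ with $k\le R+2$ are at most $R$;
- $\xi_1,\xi_2,\omega_2\ge n^{-3}$;
- one of the independent numbers $\xi_{2k-1}\xi_{2k}\omega_{2k}/2$, $k\le R/2$, exceeds $2/a$.

The numbers in the last item are the areas of triangles formed by three consecutive vertices, and these triangles lie in $T(i,R)$. So the three items give (G3) at $i$. A union bound over $i$ finishes the proof. ∎

### 3.3 Where do the next vertices fall?

Cut the plane into $R$ equal sectors by rays from the origin, and fix one of these rays. Label the vertices by increasing polar angle from this ray, and let $\mathcal F_i=\sigma(S_1,\dots,S_i)$. By (B3), this is the boundary order for 2-balanced polygons.

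Let $K'$ be $K$ with the last sector removed. The boundary of a 2-balanced polygon has length at least $c/R$ in each sector, and hence at least $cn/R$ vertices there. Therefore
$$S_j\in K'\quad\Longrightarrow\quad j\le n-cn/R\ \text{ and }\ \theta_n-\theta_j\ge c/R.\tag{6}$$

**Proposition 3.4.** *Let $1\le i<n$, and let $f\ge0$ be a Borel function on $K$. Then*
$$\mathbb E\Big[\mathbb 1_{\mathcal G}\sum_{j>i}f(S_j)\,\Big|\,\mathcal F_i\Big]\le n^{28}\|f\|_2.\tag{7}$$
*If $f$ vanishes outside $K'$, then*
$$\mathbb E\Big[\mathbb 1_{\mathcal G}\sum_{i<j\le i+J}f(S_j)\,\Big|\,\mathcal F_i\Big]\le(1+o(1))\Big(\frac{\kappa n^3}a\Big)^{1/2}\|f\|_2,\tag{8}$$
$$\mathbb E\Big[\mathbb 1_{\mathcal G}\sum_{j>i+J}f(S_j)\,\Big|\,\mathcal F_i\Big]\le n^{1.48}\|f\|_2.\tag{9}$$

*Proof of (7).* Given the other vertices, $S_j$ is uniform on its set of admissible positions. Suppose that one such position realizes $\mathcal G$. Let $w$ be the point where $[0,S_j]$ meets $[S_{j-1},S_{j+1}]$. Every point of the triangle $S_{j-1}S_jw$ is then admissible.

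By (G3), both $|S_j-w|$ and $|S_j-S_{j-1}|$ are at least $cn^{-13}$. By (B3), the sine of the angle of this triangle at $S_j$ is bounded below. So its area is at least $cn^{-26}$, and the $j$-th term is at most $Cn^{26}\|f\|_2$. ∎

*Proof of (8).* If $i>n-2M$, the left side vanishes by (6). Otherwise, condition on all vertices except $S_{i+1},\dots,S_{i+M}$. Whenever $\mathcal G$ remains possible, $T(i,M)$ lies in $K$ and satisfies (B4). Apply the resampling property and Proposition 2.2. ∎

The long-range bound (9) is the main difficulty, because $\partial K$ may confine the polygon. We will only move the polygon inwards, so that this constraint is never violated.

*Proof of (9).* We condition on the larger $\sigma$-field $\mathcal F=\sigma(S_1,\dots,S_i,S_n)$, which determines $\theta_i$. Let $G$ be the measure defined by
$$\int f\,dG=\mathbb E\Big[\mathbb 1_{\mathcal G}\sum_{j>i+J}(f\mathbb 1_{K'})(S_j)\,\Big|\,\mathcal F\Big].$$
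It suffices to show that $G$ has a density with $\int G^2\le n^{2.96}$.

**Step 1: the direction of the polygon near a point.** For $z\in K$, let $\Delta(z)\in[0,2\pi)$ be the smallest minimizer of $\Delta\mapsto|S_i+\Gamma(\theta_i+\Delta)-\Gamma(\theta_i)-z|$. Put
$$\theta(z)=\theta_i+\Delta(z),\qquad\ell(z)=\min\big(\Delta(z)/10,\,n^{-0.1}\big),\qquad I(z)=[\theta(z)-3\ell(z),\,\theta(z)+3\ell(z)).$$
These depend only on $z$ and $\mathcal F$.

Suppose that $S$ is 2-balanced, $j>i+J$, $\theta_n-\theta_j\ge c/R$ and $|z-S_j|\le\Lambda/n$. By (B1) and the bi-Lipschitz property of $\Gamma$,
$$|\theta(z)-\theta_j|\le C\sqrt{(\theta_j-\theta_i)\Lambda/n}.$$
Since $\Lambda=o(J)$, (B2) gives
$$|\theta(z)-\theta_j|=o(\ell(z)),\qquad\ell(z)\asymp\min\Big(\frac{j-i}n,n^{-0.1}\Big),\qquad I(z)\subset(\theta_i,\theta_n).\tag{10}$$

Define
$$\Phi_z(S)=\max_{|\phi-\theta(z)|\le\ell(z)}\big(\langle z,u^\perp(\phi)\rangle-h_S(\phi)\big).$$
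Let $\mathcal B_z$ be the event that $S$ is 2-balanced, $I(z)\subset(\theta_i,\theta_n)$ and $|\Phi_z(S)|\le\delta$.

**Step 2: resampling at small scale.** Fix $j>i+J$. By (6) we may assume $j+R<n$. Condition on all vertices except $S_j,\dots,S_{j+R-1}$. Let $O_j$ be the event that $\mathcal G\cap\{S_j\in K'\}$ still has positive conditional probability.

On $O_j$, these $R$ vertices form a uniform chain in $T_j=T(j-1,R)$, and this triangle satisfies (G3). Deleting a point from a chain leaves a chain. So the conditional density of $S_j$ is at most
$$\frac{q_{R-1}(T_j)}{q_R(T_j)}\,\mathbb 1_{T_j}\le CR^3n^3\,\mathbb 1_{T_j}.$$

Changing the chain inside $T_j$ changes $\#_S(I)$ and $n\sigma_S(I)$ by $O(R^3)=o(\Lambda)$. Hence $S$ is 2-balanced on $O_j$, and (10) holds for every $z\in T_j$.

Such a point $z$ is within $\delta$ of the chord of $T_j$, so $\Phi_z\le\delta$. Taking for $\phi$ the direction of this chord shows that $\Phi_z\ge-\delta$. Therefore $O_j\cap\{z\in T_j\}\subset\mathcal B_z$.

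Finally, $T_j$ lies between the rays through $S_{j-1}$ and $S_{j+R}$. So a given $z$ lies in at most $R+2$ of these triangles. It follows that $G$ has a density, which vanishes unless $\ell(z)\ge cJ/n$, and that
$$G(z)\le CR^4n^3\,\mathsf Q(\mathcal B_z\mid\mathcal F).\tag{11}$$

**Step 3: an inward deformation.** Fix $z$ with $\ell=\ell(z)\ge cJ/n$, and write $\theta=\theta(z)$. We claim that
$$\mathsf Q(\mathcal B_z\mid\mathcal F)\le C\delta H(z),\qquad\text{where }H(z):=n\mu(I(z))+\sqrt{n\Lambda/\ell^3}.\tag{12}$$

Cut $I(z)$ into three consecutive arcs $I_1,I_2,I_3$ of length $2\ell$. Let $n_k=\#_S(I_k)$. Write the sum of the edges with direction in $I_k$ as $s_ku_k$, with $s_k>0$ and $|u_k|=1$.

Condition further on the indices of these edges, on all vertices that are not interior to the arc they form, and on the normalized vectors $v/s_k$ for the edges $v$ of each group. Only $(s_1,s_2,s_3)$ remains random, and $\sum_k s_ku_k$ is fixed. So this triple lies on a line. In polar coordinates on $\mathbb R^{2n_k}$, its conditional density on that line is proportional to
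$$D=\prod_{k=1}^3s_k^{2n_k-1},$$
restricted to the positions where $S\subset K$ and the labels are respected.

We may assume that the line meets $\mathcal B_z$. By (B1), the directions of $u_1,u_2,u_3$ are then $\theta-2\ell,\ \theta,\ \theta+2\ell$, up to $o(\ell)$. Also $s_k\asymp\ell$ on $\mathcal B_z$. Parametrize the line by $t$, with $\dot s_2=1/\ell$. The relation $\sum_k\dot s_ku_k=0$ gives $\dot s_1\sim\dot s_3\sim-1/(2\ell)$.

The derivative $\dot h$ of $h_S$ does not depend on $t$, and it vanishes outside $I(z)$. Inside $I(z)$,
$$\dot h(\phi)=\sum_k\frac{\dot s_k}{s_k}\sum_{\substack{\arg v\in I_k\\ \arg v<\phi}}|v|\sin(\phi-\arg v).$$
There is a symmetric formula starting from the other end. These formulas show that $|\dot h|\le C$, that $\dot h\le0$ on $I_1\cup I_3$, and that $\dot h=-\frac12+o(1)$ at both ends of $I_2$. On $I_2$ we have $\dot h''+\dot h\ge0$, so $\dot h$ lies below the sinusoid through its end values. Hence $\dot h\le-1/3$ on $I_2$.

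This has two consequences. First, $\Phi_z$ increases at speed at least $1/3$, so $\mathcal B_z$ occupies a set of parameters of length at most $6\delta$. Second, the polygon shrinks as $t$ increases.

Let $t_0$ be a parameter in $\mathcal B_z$. Since $1/H=o(\ell^2)$, each $s_k$ changes by a factor $1+o(1)$ on $[t_0,t_0+1/H]$. On this interval the polygon stays in $K$ and still contains the origin, so the whole interval is admissible.

At $t_0$, the identity $gr=2\nu$ and (B1) give
$$2n_k-1=n\int_{I_k}g\,d\sigma_S+O(\sqrt{n\ell\Lambda}).$$
Since $|\dot s_k/s_k|\le C\ell^{-2}$, formula (3) yields
$$\frac{d}{dt}\log D=n\frac d{dt}\mathrm{Per}_g(S)+O\big(\sqrt{n\Lambda/\ell^3}\big)=n\int\dot h\,d\mu+O\big(\sqrt{n\Lambda/\ell^3}\big)=O(H).$$
The second derivative of $\log D$ is $O(n\ell^{-3})=O(H^2)$ on the whole interval. Thus $D\ge cD(t_0)$ on an admissible interval of length $1/H$. The normalized conditional density at $t_0$ is therefore at most $CH$. This proves (12).

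**Step 4: summation.** By (11) and (12), $G\le CR^{10}nH$. Hence
$$\int G^2\le CR^{10}n\;\mathbb E\Big[\mathbb 1_{\mathcal G}\sum_{j>i+J}(H\mathbb 1_{K'})(S_j)\,\Big|\,\mathcal F\Big].$$
On $\mathcal G$, (10) shows that $I(S_j)$ lies within $4n^{-0.1}$ of $\theta_j$. So each direction belongs to at most $Cn^{0.9}$ of these arcs, and $\sum_jn\mu(I(S_j))\le Cn^{1.9}$. By (10) again,
$$\sqrt{n\Lambda}\sum_j\ell(S_j)^{-3/2}\le Cn^{0.67}\big(n^{3/2}J^{-1/2}+n^{1.15}\big)\le Cn^{1.95}.$$
Therefore $\int G^2\le CR^{10}n^{2.95}\le n^{2.96}$. ∎

With $i=1$, the bound (9) covers every vertex outside the two sectors adjacent to the ray. Applying it to two well separated rays gives, for all $f\ge0$,
$$\mathbb E\Big[\mathbb 1_{\mathcal G}\sum_jf(S_j)\Big]\le2n^{1.48}\|f\|_2.\tag{13}$$

### 3.4 Proofs of Theorems 1.2 and 1.3 and of Corollary 1.4

*Proof of Theorem 1.2.* The left side is at most 2, so we may assume that $n$ is large.

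**Step 1: truncation.** For each ray, let $A_j$ be the event $\{\mathsf Q(\mathcal G\mid\mathcal F_j)\ge1-1/R\}$. Let $\mathcal E$ be the intersection of $\mathcal G$ with all the $A_j$, over all $j$ and all $R$ rays. Doob's inequality and Lemma 3.3 give
$$\mathsf Q(\mathcal E^c)\le(R^2+1)\,\mathsf Q(\mathcal G^c)\le n^{-0.04}.$$
The event $A_j$ is $\mathcal F_j$-measurable, and $\mathbb 1_{A_j}\le(1-1/R)^{-1}\mathsf Q(\mathcal G\mid\mathcal F_j)$. So (7), (8), (9) and (13) remain true, up to a factor $1+o(1)$, when $\mathbb 1_{\mathcal G}f(S_j)$ is replaced by $\mathbb 1_{A_j}f(S_j)$.

**Step 2: correlation functions.** For $1\le m\le n$, define $\rho_m$ on $K^m$ by
$$\int F\rho_m=\mathbb E_{\mathsf Q}\Big[\mathbb 1_{\mathcal E}\sum_{j_1,\dots,j_m\text{ distinct}}F(S_{j_1},\dots,S_{j_m})\Big].$$
Fix a ray and an integer $k\le m/R$. Let $\Omega$ be the set of $m$-tuples that are in increasing polar order from this ray and have exactly $k$ points in the last sector. For $F\ge0$ supported on $\Omega$,
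$$\int F\rho_m\le\mathbb E_{\mathsf Q}\sum_{j_1<\dots<j_m}\mathbb 1_{A_{j_1}}\cdots\mathbb 1_{A_{j_m}}F(S_{j_1},\dots,S_{j_m}).$$

Sum over $j_m$ conditionally on $\mathcal F_{j_{m-1}}$. By Proposition 3.4, this replaces $F$ by a constant times its $L^2$ norm in the last variable. The new function of $m-1$ variables has the same $L^2$ norm as $F$, so we can iterate. We use (7) for the last $k$ points, the sum of (8) and (9) for the $m-k-1$ points before them, and (13) for the first point. By duality,
$$\int_\Omega\rho_m^2\le Cn^{2.96}\Big((1+o(1))\frac{\kappa n^3}a\Big)^{m-k-1}n^{57k}.$$

Here $n^{57k}\le(n^{57/R})^m=(1+o(1))^m$. Any set of $m$ points has at most $m/R$ points in some sector. So the sets $\Omega$, over all rays and all $k\le m/R$, cover almost all $m$-point sets. Hence
$$\frac1{m!}\int_{K^m}\rho_m^2\le CRm\,n^{-0.04}\Big((1+o(1))\frac{\kappa n^3}a\Big)^m.\tag{14}$$

**Step 3: the second moment.** Let $Y=Z_{N,n}(\mathcal A\cap\mathcal E)/\mathbb EZ_{N,n}$, so that $\mathbb EY=\mathsf Q(\mathcal A\cap\mathcal E)$. Given $m\geq1$ points $z_1,\dots,z_m$, add $n-m$ independent uniform points. The resulting set is in convex position and belongs to $\mathcal E$ with probability $\mathbb P_K(n)\rho_m(z_1,\dots,z_m)/(n)_m$.

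Sort the pairs of $n$-subsets of the sample by the size $m$ of their intersection. The disjoint pairs contribute at most $(\mathbb EY)^2$ to $\mathbb EY^2$. Therefore
$$\operatorname{Var}Y\le\sum_{m=1}^n\frac{\binom nm\binom{N-n}{n-m}}{\binom Nn\,(n)_m^2}\int\rho_m^2\le\sum_{m=1}^n\frac1{m!\,(N)_m}\int\rho_m^2.$$
We have $(N)_m\ge(N-n)^m$ and $\kappa n^3/(aN)\le\kappa\gamma^3<1$. So (14) gives $\operatorname{Var}Y\le CRn^{-0.04}$. The quantity to be bounded is at most $\sqrt{\operatorname{Var}Y}+2\mathsf Q(\mathcal E^c)\le Cn^{-1/60}$. ∎

*Proof of Theorem 1.3.* We have $\mathbb EZ_{N,n}=(N)_nV_n$. By (4), this is at most $Cn^2(en_*/n)^{3n}$ for all $n$, and it equals $e^{3n_*+o(n_*)}$ for $n=\lfloor n_*\rfloor$. So the sizes outside $[0.9n_*,1.1n_*]$ account for a share at most $Ce^{-cn_*}$ of $\mathbb EZ_N$. Summing Theorem 1.2 over the remaining sizes gives the stated inequality, and hence (i).

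Statement (iii) follows from this inequality, Lemma 3.3 and (B3).

For (ii), Markov's inequality and Borel–Cantelli give $Z_N\le N^2\mathbb EZ_N$ for all large $N$. Along $N_k=\lfloor(1+\varepsilon)^k\rfloor$, the probabilities of the events $\{Z_{N_k}<\mathbb EZ_{N_k}/2\}$ are summable. Since $Z_N$ is nondecreasing in $N$, almost surely $\liminf\,(\log Z_N)/(3n_*)\ge(1+\varepsilon)^{-1/3}$. Let $\varepsilon\to0$. ∎

*Proof of Corollary 1.4.* For $n\asymp n_*$, (1) and Stirling's formula give
$$\mathbb EZ_{N,n}\sim C_K(2\pi n)^{-1/2}n^{-\tau/2}(en_*/n)^{3n}.$$
The function $3n\log(en_*/n)$ attains its maximum $3n_*$ at $n_*$, where its second derivative is $-3/n_*$. Laplace's method gives $\mathbb EZ_N\sim3^{-1/2}C_Kn_*^{-\tau/2}e^{3n_*}$, and Theorem 1.3(i) concludes. For the square, Valtr's formula $\mathbb P_K(n)=\binom{2n-2}{n-1}^2/n!^2$ gives $a=16$, $\tau=4$ and $C_K=1/(32\pi^2)$. ∎

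## 4 Higher dimensions

Now $d\ge3$, and the auxiliary notation of Section 3 is no longer in force. By Theorem 1.1(ii), for large $n$ the mean $\mathbb EZ_{N,n}$ lies between $(cN/n^{1/\beta})^n$ and $(CN/n^{1/\beta})^n$. So there are $c_0,C_0>0$ such that the sizes outside $[c_0N^\beta,C_0N^\beta]$ account for a share at most $e^{-cN^\beta}$ of $\mathbb EZ_N$. Call a set in convex position *relevant* if its size lies in this interval.

### 4.1 A change of measure

**Lemma 4.1.** *Suppose that for all large $N$ there is a finite family of Borel functions $\phi:K\to[0,1]$, with positive weights $w(\phi)$ of total at most 1, such that every relevant set $S$ admits some $\phi$ with*
$$\sum_{x\in S}\phi(x)-\#S\int\phi-2N\int\phi^2+\log w(\phi)\ge cN^\beta.\tag{15}$$
*Then the conclusion of Theorem 1.5 holds.*

*Proof.* Let
$$L=\sum_\phi w(\phi)\prod_{i\le N}\frac{e^{\phi(X_i)}}{\int e^\phi},$$
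so that $\mathbb EL\le1$. Condition on $\{X_1,\dots,X_n\}$ being a relevant set $S$, and keep in $L$ only the term given by (15). The conditional mean of $1/L$ is at most
$$w(\phi)^{-1}e^{-\sum_S\phi}\Big(\int e^{\phi}\Big)^N\Big(\int e^{-\phi}\Big)^{N-n}.$$
Now $\int e^\phi\int e^{-\phi}\le\exp(2\int\phi^2)$ and $\int e^{-\phi}\ge\exp(-\int\phi)$. So this mean is at most $e^{-cN^\beta}$.

The number $Z'$ of relevant subsets of the sample therefore satisfies $\mathbb E[Z'/L]\le e^{-cN^\beta}\mathbb EZ_N$. Apply Markov's inequality and Borel–Cantelli to $L$, to $Z'/L$ and to $Z_N-Z'$. ∎

We use Bronshtein's theorem [Br]: for $\varepsilon\le A$, the convex $A$-Lipschitz functions on $[0,1]^k$ bounded by $A$ have an $\varepsilon$-net, in the uniform norm, of cardinality at most $\exp(C_k(A/\varepsilon)^{k/2})$.

Let $S$ be relevant. At each of its points, choose an outer unit normal to its convex hull. This normal has a coordinate of absolute value at least $d^{-1/2}$. So, for one of the $2d$ choices of vertical direction, at least $c_0N^\beta/(2d)$ points of $S$ lie on the graph of a convex $\sqrt d$-Lipschitz function $v$. This function is bounded by $C$ on a fixed cube containing the projection of $K$.

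Put $s=\rho N^{-1/(d+1)}$, where $\rho$ is a large constant chosen below. Take $v_0$ in an $s^2$-net, with $|v-v_0|\le s^2$. The number of choices for the vertical direction and for $v_0$ is at most $\exp(Cs^{1-d})$. The graph of $v$ lies in the slab
$$\Sigma=\{(x,t):|t-v_0(x)|\le s^2\}.$$
All functions $\phi$ below vanish outside a slab of volume $O(s^2)$, so $\#S\int\phi=o(N^\beta)$.

### 4.2 Proof of Theorem 1.5 for $d\ge4$

Take $\phi=\eta\rho^{-2}\mathbb 1_\Sigma$, with equal weights. Since $Ns^2=\rho^2N^\beta$, the left side of (15) is at least
$$\big(c\eta\rho^{-2}-C\eta^2\rho^{-2}-C\rho^{1-d}-o(1)\big)N^\beta.$$
Choose $\eta$ small and then $\rho$ large. The bracket is positive because $d-1>2$. ∎

### 4.3 Proof of Theorem 1.5 for $d=3$

In dimension three, the entropy term above has the same order as the gain. We improve the balance by using the second differentiability of convex functions. Let $\mathcal K_A$ be the class of convex $A$-Lipschitz functions on $[0,1]^2$ bounded by $A$.

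**Lemma 4.2.** *For $A\ge2$ there are finitely many finite families $\mathcal V_1,\dots,\mathcal V_k$ of Borel subsets of $[0,1]^2\times\mathbb R$ with the following properties, where $C$ is absolute:*

- *$|V|\le C4^{-j}A^{-2}$ for $V\in\mathcal V_j$;*
- *$\log\#\mathcal V_j\le CA4^j$;*
- *the graph of each $f\in\mathcal K_A$ lies in a member of some $\mathcal V_j$.*

*Proof.* Say that $j\ge1$ *suits* $f$ if the following holds on all but at most $A^{-2}4^j$ of the closed dyadic squares of side $2^{-j}$: the uniform distance from $f$ to some polynomial of degree at most two is less than $4^{-j}A^{-2}$.

By Alexandrov's theorem, a convex function has a second-order Taylor expansion almost everywhere. So each $f$ is suited by some $j$. For fixed $j$ this is an open condition on $f$, and $\mathcal K_A$ is compact. Hence there is $k$ such that each $f$ is suited by some $j\le k$.

To build a member of $\mathcal V_j$, choose $f_0$ in a $4^{-j}$-net of $\mathcal K_A$. There are at most $\exp(CA4^j)$ choices. Over at most $A^{-2}4^j$ squares, take the slab of half-width $4^{-j}$ around $f_0$.

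On each other square, consider the polynomials of degree at most two within $2\cdot4^{-j}$ of $f_0$. They form a bounded set in a space of dimension six, which has a $4^{-j}A^{-2}$-net of cardinality at most $(CA^2)^6$. Take the slab of half-width $2\cdot4^{-j}A^{-2}$ around an element of this net.

The volume and cardinality bounds follow. If $j$ suits $f$, one of these sets contains its graph. ∎

We now construct $\phi$. Here $s=\rho N^{-1/4}$, so that $Ns^4=\rho^4$ and $N^{1/2}=\rho^2s^{-2}$. The constants $c,C$ below do not depend on $\eta$, $A$ or $\rho$.

**Step 1: tame squares.** Partition the base into $O(s^{-2})$ squares $Q$ of side $s$ and centre $x_Q$. Let
$$m_Q=s^{-2}\sum_{l=1,2}\big(v(x_Q+2se_l)+v(x_Q-2se_l)-2v(x_Q)\big)\ge0.$$
Summing by telescoping along rows and columns gives $\sum_Qm_Q\le Cs^{-2}$. Call $Q$ *tame* if $2m_Q+3\le A$. For $A\ge6$, at most $Cs^{-2}/A$ squares are not tame.

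Subtract from $v$ a supporting affine function at $x_Q$. The difference lies between $0$ and $m_Qs^2$ on $\{\|x-x_Q\|_1\le2s\}$, so it is $2m_Qs$-Lipschitz on $Q$. Round the gradient of this affine function to $s\mathbb Z^2$ and its value at $x_Q$ to $s^2\mathbb Z$, and call the result $\lambda$.

If $Q$ is tame, then $s^{-2}(v-\lambda)$, rescaled from $Q$ to the unit square, belongs to $\mathcal K_A$. Given $v_0$, there are at most $CA^3$ possibilities for $\lambda$. By Lemma 4.2, the graph of $v$ over $Q$ lies in an affine image $U_Q$ of a member of some $\mathcal V_j$, with $|U_Q|\le Cs^44^{-j}A^{-2}$.

**Step 2: the function and its weight.** Let $n_Q$ be the number of points of $S$ on the graph of $v$ over $Q$. Then $\sum_Qn_Q\ge c\rho^2s^{-2}$. Call $Q$ *rich* if $n_Q\ge c'\rho^2$, where $c'$ is small enough that the rich squares carry at least half of this sum. Define $\phi$ over each square as follows.

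- If $Q$ is tame and rich, $\phi=\eta A^24^j\rho^{-2}\,\mathbb 1_{U_Q}$.
- If $Q$ is not tame, $\phi=\eta A\rho^{-2}\,\mathbb 1_\Sigma$.
- Otherwise, $\phi=0$.

We also multiply $\phi$ by the indicator of $\Sigma$, which does not change its values on the graph.

The weight $w(\phi)$ is the probability of the description of $\phi$ under the following random choice. Choose the vertical direction and $v_0$ uniformly. For each square, choose one of the three cases uniformly. In the first case, choose $j$ with probability $2^{-j}$, and then $\lambda$ and the member of $\mathcal V_j$ uniformly. Thus
$$-\log w(\phi)\le Cs^{-2}+\sum_{Q\text{ tame and rich}}CA4^{j(Q)}.$$

**Step 3: verification of (15).** Apart from the global term $Cs^{-2}$, a tame and rich square contributes at least
$$\eta A^24^j\rho^{-2}n_Q-C\eta^2A^24^j-CA4^j.$$
For $\eta$ small and then $A$ large, this is at least half of its first term, and hence at least $\eta A\rho^{-2}n_Q/2$.

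A square that is not tame contributes at least $\eta A\rho^{-2}n_Q-C\eta^2A^2$, and there are at most $Cs^{-2}/A$ such squares. Altogether, the left side of (15) is at least
$$\big(c\eta A-C\eta^2A-C\big)s^{-2}-o(N^{1/2}).$$
Choose $\eta$ small, and then $A$ large enough that the bracket exceeds 1. This fixes $k$ in Lemma 4.2. Finally, choose $\rho$ so large that $\phi\le1$. Since $s^{-2}=\rho^{-2}N^{1/2}$, (15) holds, and Lemma 4.1 completes the proof. ∎
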